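\documentclass[a4paper,10pt]{article}
\usepackage[top=70pt,bottom=70pt,left=75pt,right=77pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1: #2.}\ }

\title{Farey Sequences for Thin Groups by Exact Unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
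\noindent
A Fuchsian group with a cusp has its own Farey sequence, made of the points in the cusp orbit with denominator less than $Q$. Lutsko proved that these points, placed on an expanding horocycle, equidistribute on a section of the unit tangent bundle, even when the group is thin. We give a short proof of this theorem, starting from the definition of the Patterson--Sullivan measure. For suitably weighted test functions, a correlation of the geodesic flow is exactly a Farey sum in which the point $\infty$ has been replaced by random boundary points. This replacement moves each point by $O(Q^{-2})$. We use no horocycle equidistribution theorem and no counting theorem, and we prove the mixing property that we need. The argument applies to all bounded continuous test functions.

\medskip\noindent
{\sc Key words and phrases:} Farey Sequence; Thin Groups; Equidistribution; Patterson--Sullivan Theory.
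\end{abstract}

\section{Introduction}

The Farey fractions of height $Q$ are the reduced fractions $p/q\in[0,1)$ with $0<q<Q$. They can be read off from the first columns of the matrices in $\PSL(2,\Z)$, and other groups give other sequences. For example, the group generated by $z\mapsto z+4$ and $z\mapsto -1/z$ gives the rationals that have a continued fraction expansion whose partial quotients are multiples of $4$, of either sign. That group has infinite covolume, and its fractions accumulate on a Cantor set.

We work in the setting of Lutsko \cite{Lut22}. Let $\Gamma$ be a non-elementary, finitely generated, discrete subgroup of $G=\PSL(2,\R)$ with critical exponent $\delta$. Assume that the stabilizer of $\infty$ is $\Gamma_\infty=\langle\smat1101\rangle$. (The example takes this form after a dilation.) For $h\in G$ put
\begin{equation}\label{eq:farey}
  \cF_Q(h):=\left\{\frac ac\in[0,1)\;:\;\mat a*c*\in h^{-1}\Gamma,\ \ 0<c<Q\right\}.
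\end{equation}
The \emph{generalized Farey sequence} (gFs) is $\cF_Q:=\cF_Q(\mathrm{Id})$, a subset of the orbit $\Gamma\infty$. We carry the parameter $h$ because \cite{Lut22} also describes the sequence by bottom rows of matrices, and that description is the case $h=\smat0{-1}10$.

The formal statement needs the measures of Section \ref{sec:background}, so it is postponed to Section \ref{sec:main}. The contents of the paper, and their relation to earlier work, are as follows.

\begin{itemize}
\item \textbf{Equidistribution of gFs:} Theorem \ref{thm:main} says that the points $r+ie^{-t}$ with $r\in\cF_Q$ and $Q\asymp e^{t/2}$, each with its upward unit vector, equidistribute on a two-dimensional section of $\Gamma\backslash G$, jointly with $r$. For the modular group this is due to Marklof \cite[Theorem 6]{Mar10}; see Tseng \cite{Tse22} for translates by $h$. For thin groups it is \cite[Theorem 6.1]{Lut22}, whose printed formula needs the corrections listed in Remark \ref{rem:compare}.

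We know of two earlier proofs. Lutsko, following Marklof, thickens the Farey points to intervals and proves a disjointness statement. He then applies the horocycle equidistribution theorem of Oh and Shah \cite{OS13}, a decomposition of the Burger--Roblin measure, and the sector count of Bourgain, Kontorovich and Sarnak \cite{BKS10}. Parkkonen and Paulin \cite{PP24} prove a much more general theorem, valid in variable curvature and for trees. They obtain it by a subdivision argument from the equidistribution of common perpendiculars \cite{PP17}, \cite[Theorem 11.3]{BPP19}. That result is in turn deduced from mixing, using dynamical neighbourhoods of convex sets. Our proof replaces these intermediate theorems by one identity and one elementary estimate.

\item \textbf{An exact unfolding identity:} Counting by unfolding a correlation is an idea of Margulis \cite{Mar04}, developed by Eskin and McMullen \cite{EM93} and, in infinite volume, by Roblin \cite{Rob03}. Our intermediate limit \eqref{eq:vague} is a horocyclic form of \cite[Th\'eor\`eme 4.1.1]{Rob03} and of the main result of \cite{PP17}, which are the closest earlier arguments. They compare a correlation with a count up to an error governed by a small thickness parameter. Our contribution is the choice of test functions \eqref{eq:test}, whose weight cancels the density of the Bowen--Margulis--Sullivan measure. The correlation is then \emph{equal} to an average of counting sums, see \eqref{eq:identity}, and no thickness has to be sent to zero.

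\item \textbf{Mixing:} Mixing of the geodesic flow is a theorem of Rudolph \cite{Rud82} and Babillot \cite{Bab02}. So that no part of the work is left to a citation, Section \ref{ss:mixing} contains a proof. It is the weak limit argument of Babillot and Coud\`ene \cite{Cou07}, shortened by using the cusp (compare \cite{DP98}).
\end{itemize}

We quote three classical results: the existence of the Patterson--Sullivan density, the finiteness of the Bowen--Margulis--Sullivan measure, and Shimizu's lemma. The first two are already needed to state the theorem.

\section{Background -- Geometry and Measures}\label{sec:background}

The group $G$ acts on the upper half-plane $\half$ by M\"obius maps. We regard $g\in G$ as the unit vector at $gi$ tangent to the geodesic from $g0$ to $g\infty$. Write
\[
  n_-(x)=\mat1x01,\quad n_+(x)=\mat10x1,\quad \Phi^t=\mat{e^{t/2}}00{e^{-t/2}},\quad S=\mat0{-1}10,
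\]
and $N_\pm=n_\pm(\R)$. Right multiplication by $\Phi^t$ is the geodesic flow, and right multiplication by $S=S^{-1}$ reverses a vector. The Busemann function is $\beta_\xi(z,z')=\lim_{y\to\xi}\,(d(z,y)-d(z',y))$. For $\xi\in\R$ it is given by
\[
  e^{\beta_\xi(z,z')}=\frac{P(z',\xi)}{P(z,\xi)},\qquad P(z,\xi):=\frac{\operatorname{Im}z}{|z-\xi|^2}.
\]
\emph{Shimizu's lemma} \cite{Shi63} states that in a discrete subgroup of $G$ containing $n_-(1)$, every element has lower left entry $c=0$ or $|c|\ge1$.

\subsection{Patterson--Sullivan Measures}

By \cite{Pat76,Sul79}, $\delta>0$ and there are finite non-zero measures $(\nu_z)_{z\in\half}$ on $\partial\half$ such that
\begin{equation}\label{eq:conformal}
  \nu_{\gamma z}(\gamma\,\cdot)=\nu_z\quad(\gamma\in\Gamma),\qquad
  \frac{d\nu_z}{d\nu_{z'}}(\xi)=e^{\delta\beta_\xi(z',z)}.
\end{equation}
The \emph{Bowen--Margulis--Sullivan measure} on $G$ is
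\begin{equation}\label{eq:bms}
  d\m(g)=e^{\delta\beta_\xi(i,gi)}e^{\delta\beta_\eta(i,gi)}\,d\nu_i(\xi)\,d\nu_i(\eta)\,ds,
\end{equation}
where $\xi=g\infty$, $\eta=g0$, and $s$ is arclength along the geodesic. It is invariant under $\Gamma$ on the left, and under $\Phi^t$ and $S$ on the right. The induced measure on $\Gamma\backslash G$, also written $\m$, has finite total mass $|\m|$ \cite{Sul84}. This is our only use of finite generation.

For $h\in G$ define a locally finite measure on $\R$ by
\begin{equation}\label{eq:mu}
  d\mu_h(x):=P(z,x)^{-\delta}\,d\nu_{hz}(hx),\qquad \mu:=\mu_{\mathrm{Id}}.
\end{equation}
By \eqref{eq:conformal} it does not depend on $z\in\half$. Taking $z=i$ shows that $d\mu(x)=d\mu^{PS}(x)$ and $d\mu_S(x)=d\mu^{PS}_{N_+}(-x)$ in the notation of \cite{Lut22}.

\section{Preliminary Results}

\subsection{Coordinates}

\begin{lemma}\label{lem:atoms}
The measures $\nu_z$ have no atoms. Hence each $\mu_h$ is non-zero and has no atoms.
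\end{lemma}

\begin{proof}
By \eqref{eq:conformal}, the function $\Theta(g)=\nu_{gi}(\{g\infty\})$ is defined on $\Gamma\backslash G$ and satisfies $\Theta(g\Phi^t)=e^{\delta t}\Theta(g)$. The disjoint sets $\{e^k\le\Theta<e^{k+1}\}$, $k\in\Z$, therefore have equal measure. Since $|\m|<\infty$, we get $\Theta=0$ almost everywhere. But if $\xi$ were an atom, $\Theta$ would be positive on $\{g:g\infty=\xi\}$. This set would have positive measure, because $\Gamma$ does not fix $\xi$ and so $\nu_i$ is not concentrated there.
\end{proof}

If $g=\smat abcd$ and $cd\neq0$, we write $g=[\xi,\eta,s]$ with
\[
  \xi=a/c,\qquad \eta=b/d,\qquad s=2\log|c|.
\]
This identifies an open subset of $G$ with $\{(\xi,\eta)\in\R^2:\xi\neq\eta\}\times\R$. By Lemma \ref{lem:atoms}, that subset and its left translates have full measure. Note that $|\xi-\eta|=|cd|^{-1}$. Up to sign, the first column of $g$ is thus described by $(\xi,s)$, and the second by $(\eta,s+2\log|\xi-\eta|)$. Matrix multiplication gives
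\begin{equation}\label{eq:actions}
\begin{gathered}
  [\xi,\eta,s]\Phi^t=[\xi,\eta,s+t],\qquad [\xi,\eta,s]S=[\eta,\xi,-s-2\log|\xi-\eta|],\\
  \gamma[\xi,\eta,s]=[\gamma\xi,\gamma\eta,s+2\log|c\xi+d|]\quad\text{for }\gamma=\smat abcd .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:coords}
For $h\in G$ and $\gamma=\smat abcd\in h^{-1}\Gamma$,
\[
  d\m(h[\xi,\eta,s])=\frac{d\mu_h(\xi)\,d\mu_h(\eta)\,ds}{|\xi-\eta|^{2\delta}},\qquad
  d\mu_h(\gamma x)=\frac{d\mu(x)}{|cx+d|^{2\delta}}.
\]
In particular, $\mu$ is invariant under integer translations.
\end{lemma}

\begin{proof}
Let $z=[\xi,\eta,s]i$. By \eqref{eq:conformal}--\eqref{eq:mu}, the left side of the first formula is $(P(z,\xi)P(z,\eta))^\delta\,d\mu_h(\xi)\,d\mu_h(\eta)\,ds$. As $z$ lies on the semicircle with endpoints $\xi$ and $\eta$, we have $|z-\xi||z-\eta|=|\xi-\eta|\operatorname{Im}z$, so $P(z,\xi)P(z,\eta)=|\xi-\eta|^{-2}$. For the second formula, use the base point $\gamma z$ in \eqref{eq:mu}, together with $P(\gamma z,\gamma x)=|cx+d|^2P(z,x)$ and $h\gamma\in\Gamma$.
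\end{proof}

\subsection{Mixing}\label{ss:mixing}

Let $U_tF(g)=F(g\Phi^t)$, a unitary group on $L^2=L^2(\Gamma\backslash G,\m)$.

\begin{proposition}\label{prop:mixing}
For $F_1,F_2\in L^2$ we have $\langle F_1,U_tF_2\rangle\to|\m|^{-1}\int F_1\,d\m\int F_2\,d\m$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $H_\pm\subset L^2$ consist of the classes that have a right $N_\pm$-invariant Borel representative. These subspaces are closed, as one sees by taking the $\limsup$ of an almost everywhere convergent sequence of representatives.

We first show that any $F\in H_-\cap H_+$ is constant. An $N_-$-invariant function on $G$ depends only on the first column, and an $N_+$-invariant one only on the second. So
\[
  F([\xi,\eta,s])=A(\xi,s)=B(\eta,s+2\log|\xi-\eta|)\qquad\text{for $\mu\otimes\mu\otimes ds$-almost every }(\xi,\eta,s).
\]
Since $n_-(1)\in\Gamma$, both $A$ and $\mu$ are $1$-periodic in $\xi$. Hence, for almost every $(\xi,\eta)$ and all $k\in\Z$, we have $A(\xi,s)=B(\eta,s+2\log|\xi+k-\eta|)$ for almost every $s$. Comparing $k$ with $k+1$ shows that $B(\eta,\cdot)$, modulo null sets, has the periods $2\log|1+(\xi+k-\eta)^{-1}|$. For large $k$ these are non-zero and tend to $0$, so $B(\eta,\cdot)$ is almost everywhere constant. Thus $A(\xi,s)$ agrees almost everywhere with a function of $\eta$ alone, and is constant by Fubini's theorem.

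Now let $V$ be a weak operator limit of $U_{t_j}$ with $t_j\to\infty$, and let $F\in C_c(\Gamma\backslash G)$. By Mazur's lemma, there are convex combinations $F^{(k)}$ of $\{U_{t_j}F:j\ge k\}$ converging to $VF$ in $L^2$ and almost everywhere. Since $n_-(x)\Phi^t=\Phi^tn_-(xe^{-t})$ and $F$ is uniformly continuous, $F^{(k)}(gn)-F^{(k)}(g)\to0$ for all $g\in G$ and $n\in N_-$. So $\limsup_kF^{(k)}$ is an $N_-$-invariant representative of $VF$. By density, $VL^2\subset H_-$. In the same way, $V^*=\lim U_{-t_j}$ has range in $H_+$.

The operator $V$ commutes with every $U_t$, hence with $V^*$. So for any $F\in L^2$ the function $V^*VF=VV^*F$ lies in $H_-\cap H_+$ and is constant. If $\int F\,d\m=0$, this gives $\|VF\|^2=\langle V^*VF,F\rangle=0$. As $V1=1$, the operator $V$ is the orthogonal projection onto the constants. Every sequence $t_j\to\infty$ has a subsequence along which $U_{t_j}$ converges weakly, and the proposition follows.
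\end{proof}

\section{Equidistribution of gFs}\label{sec:main}

\subsection{Statement}

\begin{theorem}\label{thm:main}
Let $h\in G$, $\sigma\in\R$ and $Q=e^{(t-\sigma)/2}$. For every bounded continuous $f:[0,1]\times\Gamma\backslash G\to\R$,
\begin{equation}\label{eq:main}
  \lim_{t\to\infty}e^{-\delta t}\sum_{r\in\cF_Q(h)}f(r,hn_-(r)\Phi^{-t})
  =\frac1{|\m|}\int_0^1\!\!\int_0^1\!\!\int_\sigma^\infty f(x,n_-(w)\Phi^sS)\,e^{-\delta s}\,ds\,d\mu(w)\,d\mu_h(x).
\end{equation}
In particular, $|\cF_Q|\sim\dfrac{\mu([0,1])^2}{\delta|\m|}\,Q^{2\delta}$.
\end{theorem}

\begin{remark}\label{rem:compare}
The case $h=\mathrm{Id}$ is Lutsko's theorem for the orbit $\Gamma\infty$, without his assumption that $f$ has connected support of finite volume.

To obtain his notation, with bottom rows and transposes, take $h=S$. Then $\cF_Q(S)$ consists of the $p/q\in[0,1)$ with $(p,q)\in(0,1)\Gamma$ and $0<q<Q$. Let $f$ be bounded and continuous, and suppose that $\tilde f(x,g):=f(x,{}^tg^{-1})=f(x,SgS)$ is left $\Gamma$-invariant, as his formula requires. Applying \eqref{eq:main} to $(x,g)\mapsto f(x,Sg)$ gives
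\[
  e^{-\delta t}\!\!\sum_{r\in\cF_Q(S)}\!\!f(r,n_-(r)\Phi^{-t})\longrightarrow
  \frac1{|\m|}\int_0^1\!\!\int_0^1\!\!\int_\sigma^\infty\tilde f(x,n_-(w)\Phi^s)\,e^{-\delta s}\,ds\,d\mu^{PS}(w)\,d\mu^{PS}_{N_+}(-x).
\]
The arXiv version of \cite[Theorem 6.1]{Lut22} has $-s$ for $s$ in this integrand, $x$ for $-x$ in the last measure, and an extra factor $e^{(\delta-1)\sigma}$. These are slips. For instance, when $\Gamma=\PSL(2,\Z)$ and $f=1$, the integral printed there diverges. In that case $\mu$ may be taken to be Lebesgue measure, $|\m|=\pi^2/3$, and \eqref{eq:main} gives the classical $|\cF_Q|\sim3Q^2/\pi^2$. The weight $e^{-\delta s}$ on $s>\sigma$ is also the one found in \cite{PP24}.
\end{remark}

\subsection{Proof}

Throughout, $\gamma=\smat abcd$ ranges over $h^{-1}\Gamma$.

\step{1}{The Farey sum in coordinates}
For $c\neq0$ put
\[
  x_\gamma=\gamma\infty=a/c,\qquad w_\gamma=\gamma^{-1}\infty=-d/c,\qquad\ell_\gamma=2\log|c|,\qquad p_\gamma=(x_\gamma,w_\gamma,t-\ell_\gamma).
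\]
Multiplying matrices, we find the Bruhat identity
\begin{equation}\label{eq:bruhat}
  \gamma^{-1}n_-(x_\gamma)\Phi^{-t}=\mat d{1/c}{-c}0\Phi^{-t}=n_-(w_\gamma)\Phi^{t-\ell_\gamma}S\quad\text{in }G.
\end{equation}
The point $x_\gamma$ determines the coset $\gamma\Gamma_\infty$, and replacing $\gamma$ by $\gamma n_-(k)$ subtracts $k$ from $w_\gamma$. Also, $|c|<Q$ means $t-\ell_\gamma>\sigma$. So $\cF_Q(h)$ is in bijection with the set of $\gamma$ for which $p_\gamma\in E:=[0,1)^2\times(\sigma,\infty)$.

Define measures on $\R^3$ by
\[
  \Lambda_t(\Psi)=e^{-\delta t}\sum_{\gamma:\,c\neq0}\Psi(p_\gamma),\qquad
  d\Lambda(x,w,s)=\frac{e^{-\delta s}}{|\m|}\,d\mu_h(x)\,d\mu(w)\,ds,
\]
and let $f^*(x,w,s)=f(x,n_-(w)\Phi^sS)$. Since $h\gamma\in\Gamma$, \eqref{eq:bruhat} turns \eqref{eq:main} into the assertion $\int_Ef^*d\Lambda_t\to\int_Ef^*d\Lambda$. In Steps 2 and 3 we prove that
\begin{equation}\label{eq:vague}
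  \Lambda_t(\Psi)\to\Lambda(\Psi)\qquad\text{for all }\Psi\in C_c(\R^3).
\end{equation}

By a partition of unity we may assume that $\Psi$ is supported in $\Omega=I_1\times I_2\times\R$, where the bounded open intervals $I_1,I_2$ are short enough that $\mu_h(\R\setminus\overline{I_1})>0$ and $\mu(\R\setminus\overline{I_2})>0$. Fix non-negative $\rho_j\in C_c(\R\setminus\overline{I_j})$ with $\mu_h(\rho_1)=\mu(\rho_2)=1$, and form the probability measure
\[
  d\lambda(\xi,\eta)=\rho_2(\xi)\,d\mu(\xi)\;\rho_1(\eta)\,d\mu_h(\eta).
\]

\step{2}{The exact identity}
We replace the two occurrences of $\infty$ in $p_\gamma$ by a $\lambda$-random pair $(\xi,\eta)$. Put
\[
  \eta'=\gamma^{-1}\eta,\qquad u=c\xi+d,\qquad L=2\log\frac{|u|}{|\xi-\eta'|},\qquad p'_\gamma=(\gamma\xi,\eta',t-L).
\]
By Lemma \ref{lem:atoms}, $p'_\gamma\in\R^3$ is defined for $\lambda$-almost every $(\xi,\eta)$. Let
\[
  \Lambda'_t(\Psi)=e^{-\delta t}\sum_\gamma\int\Psi(p'_\gamma)\,d\lambda(\xi,\eta).
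\]
Given $\phi_j\in C_c(I_j)$ and $\alpha_j\in C_c(\R)$, define $F_1,F_2\in C_c(G)$ by
\begin{equation}\label{eq:test}
  F_j([\xi,\eta,s])=|\xi-\eta|^{2\delta}\,\phi_j(\xi)\,\rho_j(\eta)\,\alpha_j(-s),
\end{equation}
extended by zero. The supports are compact because $\phi_j$ and $\rho_j$ have disjoint supports. Define functions in $C_c(\Gamma\backslash G)$ by
\[
  \bar F_1(g)=\sum_{\gamma_0\in\Gamma}F_1(h^{-1}\gamma_0g),\qquad \bar F_2(g)=\sum_{\gamma_0\in\Gamma}F_2(\gamma_0gS).
\]
We claim that for every $t$,
\begin{equation}\label{eq:identity}
  \langle\bar F_1,U_t\bar F_2\rangle=\Lambda'_t(\Psi),\qquad\text{where }\ \Psi(x,w,s)=\phi_1(x)\,\phi_2(w)\,e^{\delta s}(\alpha_1*\alpha_2)(s).
\end{equation}
Unfolding $\bar F_1$ gives
\[
  \langle\bar F_1,U_t\bar F_2\rangle=\sum_\gamma\int_GF_1(g)\,F_2(\gamma^{-1}g\Phi^tS)\,d\m(hg).
\]
In the term indexed by $\gamma$, substitute $g=[\gamma\xi,\eta,s]$. By \eqref{eq:actions} we have $\gamma^{-1}g=[\xi,\eta',s-2\log|u|]$, and so $\gamma^{-1}g\Phi^tS=[\eta',\xi,L-t-s]$. With Lemma \ref{lem:coords}, this gives
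\begin{align*}
  F_1(g)\,d\m(hg)&=|u|^{-2\delta}\,\phi_1(\gamma\xi)\,\rho_1(\eta)\,\alpha_1(-s)\,d\mu(\xi)\,d\mu_h(\eta)\,ds,\\
  F_2(\gamma^{-1}g\Phi^tS)&=|\xi-\eta'|^{2\delta}\,\phi_2(\eta')\,\rho_2(\xi)\,\alpha_2(t+s-L).
\end{align*}
Multiplying and integrating over $s$, we get
\[
  e^{-\delta L}\phi_1(\gamma\xi)\,\phi_2(\eta')\,(\alpha_1*\alpha_2)(t-L)\,d\lambda=e^{-\delta t}\,\Psi(p'_\gamma)\,d\lambda,
\]
which proves \eqref{eq:identity}.

By Lemma \ref{lem:coords} and the $S$-invariance of $\m$, we have $\int\bar F_1\,d\m=\mu_h(\phi_1)\int\alpha_1$ and $\int\bar F_2\,d\m=\mu(\phi_2)\int\alpha_2$. Proposition \ref{prop:mixing} therefore gives $\Lambda'_t(\Psi)\to\Lambda(\Psi)$ for every $\Psi$ of the form in \eqref{eq:identity}. Any function in $C_c(\Omega)$ is a uniform limit of linear combinations of such $\Psi$, all supported in one compact subset of $\Omega$. The $\Lambda'_t$-mass of that subset is bounded, since its indicator function is dominated by a single such $\Psi$. Hence
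\begin{equation}\label{eq:perturbed}
  \Lambda'_t(\Psi)\to\Lambda(\Psi)\qquad\text{for all }\Psi\in C_c(\Omega).
\end{equation}

\step{3}{Moving $\xi$ and $\eta$ back to $\infty$}
Let $\Psi\in C_c(\Omega)$ have support $K$, and let $(\xi,\eta)\in\operatorname{supp}\lambda$. Implied constants below depend only on $K$ and $\lambda$, and $t$ is large. Put $v=c\eta'+d$. From $ad-bc=1$ we get
\begin{equation}\label{eq:uv}
  u-v=c(\xi-\eta'),\qquad uv\,(\gamma\xi-\eta)=\xi-\eta',
\end{equation}
and, when $c\ne0$,
\begin{equation}\label{eq:difference}
  \xi-w_\gamma=\frac uc,\qquad\eta-x_\gamma=-\frac1{cv},\qquad
  p'_\gamma-p_\gamma=\left(-\frac1{cu},\ \frac vc,\ 2\log\Bigl|1-\frac vu\Bigr|\right).
\end{equation}
We claim that if either $p_\gamma$ or $p'_\gamma$ lies in $K$, then
\begin{equation}\label{eq:sizes}
  |c|\asymp|u|\asymp|v|^{-1}\asymp e^{t/2}.
\end{equation}
Recall that $\eta$ stays away from $I_1$ and $\xi$ stays away from $I_2$.
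\begin{itemize}
\item If $p_\gamma\in K$, then $|c|\asymp e^{t/2}$ and $|\xi-w_\gamma|\asymp|\eta-x_\gamma|\asymp1$. The first two identities in \eqref{eq:difference} give \eqref{eq:sizes}.
\item If $p'_\gamma\in K$, then $|\xi-\eta'|\asymp|\gamma\xi-\eta|\asymp1$ and $|u|=e^{L/2}|\xi-\eta'|\asymp e^{t/2}$. By \eqref{eq:uv}, $|v|\asymp e^{-t/2}$, and then $|c|\asymp|u-v|\asymp e^{t/2}$. In particular $c\neq0$.
\end{itemize}
In both cases \eqref{eq:difference} and \eqref{eq:sizes} yield $p'_\gamma-p_\gamma=O(e^{-t})$.

Choose a non-negative $\Psi_1\in C_c(\Omega)$ equal to $1$ on a neighbourhood of $K$. By uniform continuity of $\Psi$, there are $\varepsilon_t\to0$ such that
\[
  |\Psi(p_\gamma)-\Psi(p'_\gamma)|\le\varepsilon_t\,\Psi_1(p'_\gamma)
\]
for all $\gamma$ and $\lambda$-almost all $(\xi,\eta)$, where $\Psi(p_\gamma)$ is read as $0$ if $c=0$. Summing over $\gamma$ and integrating, we obtain $|\Lambda_t(\Psi)-\Lambda'_t(\Psi)|\le\varepsilon_t\Lambda'_t(\Psi_1)$. Now \eqref{eq:vague} follows from \eqref{eq:perturbed}.

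\step{4}{Small denominators}
For $R>\sigma$ let $E_R=[0,1)^2\times(\sigma,R]$. This box is bounded, and its boundary is $\Lambda$-null by Lemma \ref{lem:atoms}. So \eqref{eq:vague} gives
\begin{equation}\label{eq:box}
  \int_{E_R}f^*\,d\Lambda_t\to\int_{E_R}f^*\,d\Lambda.
\end{equation}
It remains to bound $\Lambda_t(E\setminus E_R)=e^{-\delta t}N(t-R)$, where $N(\tau):=|\cF_{e^{\tau/2}}(h)|$.

Each $N(\tau)$ is finite. Indeed, if $a_1/c_1\neq a_2/c_2$ come from $\gamma_1,\gamma_2\in h^{-1}\Gamma$, then Shimizu's lemma applied to $\gamma_1^{-1}\gamma_2\in\Gamma$ gives $|a_1c_2-a_2c_1|\ge1$. The points of $\cF_Q(h)$ are therefore $Q^{-2}$-separated. Moreover, by \eqref{eq:vague},
\[
  N(\tau)-N(\tau-1)=e^{\delta\tau}\Lambda_\tau\bigl([0,1)^2\times(0,1]\bigr)=O(e^{\delta\tau})\qquad(\tau\to\infty).
\]
Summing a geometric series gives $N(\tau)\le Ce^{\delta\tau}$ for $\tau\ge0$. Hence $\Lambda_t(E\setminus E_R)\le Ce^{-\delta R}$ for $t\ge R$, and clearly $\Lambda(E\setminus E_R)=O(e^{-\delta R})$. Since $f^*$ is bounded, letting $R\to\infty$ in \eqref{eq:box} proves \eqref{eq:main}. The asymptotic formula for $|\cF_Q|$ is the case $h=\mathrm{Id}$, $f=1$, $\sigma=0$. \qed

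\small
\begin{thebibliography}{BKS10}

\bibitem[Bab02]{Bab02} M.~Babillot. On the mixing property for hyperbolic systems. \emph{Israel J. Math.} 129 (2002), 61--76.

\bibitem[BKS10]{BKS10} J.~Bourgain, A.~Kontorovich and P.~Sarnak. Sector estimates for hyperbolic isometries. \emph{Geom. Funct. Anal.} 20 (2010), 1175--1200.

\bibitem[BPP19]{BPP19} A.~Broise-Alamichel, J.~Parkkonen and F.~Paulin. \emph{Equidistribution and Counting Under Equilibrium States in Negative Curvature and Trees}. Progr. Math. 329, Birkh\"auser, 2019.

\bibitem[Cou07]{Cou07} Y.~Coud\`ene. On invariant distributions and mixing. \emph{Ergodic Theory Dynam. Systems} 27 (2007), 109--112.

\bibitem[DP98]{DP98} F.~Dal'Bo and M.~Peign\'e. Some negatively curved manifolds with cusps, mixing and counting. \emph{J. Reine Angew. Math.} 497 (1998), 141--169.

\bibitem[EM93]{EM93} A.~Eskin and C.~McMullen. Mixing, counting, and equidistribution in Lie groups. \emph{Duke Math. J.} 71 (1993), 181--209.

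\bibitem[Lut22]{Lut22} C.~Lutsko. Farey sequences for thin groups. \emph{Int. Math. Res. Not. IMRN} (2022). arXiv:1907.01854.

\bibitem[Mar04]{Mar04} G.~A.~Margulis. \emph{On Some Aspects of the Theory of Anosov Systems}. Springer, 2004.

\bibitem[Mar10]{Mar10} J.~Marklof. The asymptotic distribution of Frobenius numbers. \emph{Invent. Math.} 181 (2010), 179--207.

\bibitem[OS13]{OS13} H.~Oh and N.~Shah. Equidistribution and counting for orbits of geometrically finite hyperbolic groups. \emph{J. Amer. Math. Soc.} 26 (2013), 511--562.

\bibitem[Pat76]{Pat76} S.~J.~Patterson. The limit set of a Fuchsian group. \emph{Acta Math.} 136 (1976), 241--273.

\bibitem[PP17]{PP17} J.~Parkkonen and F.~Paulin. Counting common perpendicular arcs in negative curvature. \emph{Ergodic Theory Dynam. Systems} 37 (2017), 900--938.

\bibitem[PP24]{PP24} J.~Parkkonen and F.~Paulin. Joint partial equidistribution of Farey rays in negatively curved manifolds and trees. \emph{Ergodic Theory Dynam. Systems} (2024). arXiv:2212.09123.

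\bibitem[Rob03]{Rob03} T.~Roblin. Ergodicit\'e et \'equidistribution en courbure n\'egative. \emph{M\'em. Soc. Math. Fr.} 95 (2003).

\bibitem[Rud82]{Rud82} D.~J.~Rudolph. Ergodic behaviour of Sullivan's geometric measure on a geometrically finite hyperbolic manifold. \emph{Ergodic Theory Dynam. Systems} 2 (1982), 491--512.

\bibitem[Shi63]{Shi63} H.~Shimizu. On discontinuous groups operating on the product of the upper half planes. \emph{Ann. of Math.} 77 (1963), 33--71.

\bibitem[Sul79]{Sul79} D.~Sullivan. The density at infinity of a discrete group of hyperbolic motions. \emph{Publ. Math. IH\'ES} 50 (1979), 171--202.

\bibitem[Sul84]{Sul84} D.~Sullivan. Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups. \emph{Acta Math.} 153 (1984), 259--277.

\bibitem[Tse22]{Tse22} J.~Tseng. Shrinking target horospherical equidistribution via translated Farey sequences. arXiv:2204.12207.

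\end{thebibliography}

\end{document}
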